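\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A Fiala--Huber inequality for the $Q'$-curvature]{A Fiala--Huber inequality on CR-manifolds with $Q'$-curvature of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an isoperimetric inequality for normal contact forms on the Heisenberg group $\HH^n$ with constant $C_n/(1-\alpha)$, where $\alpha<1$ is the normalized integral of the positive part of the $Q'$-curvature. The negative part does not enter, and the dependence on $\alpha$ is optimal. For nonnegative curvature on $\HH^1$ we determine the isoperimetric constant to within five percent. In these results $Q'$ may be taken modulo the orthogonal complement of the pluriharmonic functions. For the pointwise $Q'$-curvature on $\HH^1$ we prove a quantization theorem. It gives the isoperimetric inequality for complete forms with no bound on the total curvature, and flatness when the Webster curvature is nonnegative at infinity.
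\end{abstract}

\maketitle

\section{Introduction}

In four-dimensional conformal geometry, the Paneitz operator and the $Q$-curvature take over the roles that the Laplacian and the Gaussian curvature have on a surface. The corresponding pair in CR geometry is $(P',Q')$. It was found on the sphere by Branson, Fontana and Morpurgo \cite{BFM}, and on pseudo-Einstein manifolds by Case and Yang \cite{CY} and Hirachi \cite{Hi}. The operator $P'$ acts on the space $\PP$ of CR pluriharmonic functions. In dimension three, if $\hat\theta=e^{2u}\theta$ with $u\in\PP$, then
\begin{equation}\label{law}
e^{4u}Q'_{\hat\theta}=Q'_\theta+2P'u+2P_4(u^2),
\end{equation}
where $P_4$ is the CR Paneitz operator \cite{CY}. The last term is orthogonal to $\PP$, and for this reason $Q'$ is often regarded as a class modulo $\PP^\perp$; see \cite{CHY,Ma}.

The model for our results is the inequality of Fiala \cite{Fi} and Huber \cite{Hu} on a complete simply connected open surface,
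\begin{equation}\label{FH}
\Vol(\Omega)\le \frac{\Area(\partial\Omega)^2}{4\pi(1-\alpha)},\qquad \alpha=\frac1{2\pi}\int K^+\,dv<1 .
\end{equation}
Negative curvature plays no part in it. For normal metrics on Euclidean space, Wang \cite{W1,W2} proved analogues with the $Q$-curvature. The constant in \cite{W2} depends on the integrals of both $Q^+$ and $Q^-$. Li and Xu \cite{LX} recently found the sharp constant when $Q\ge0$, and reduced the case $Q\le0$ to the Cartan--Hadamard conjecture.

On the Heisenberg group $\HH^1$, Wang and Yang \cite{WY1} proved an isoperimetric inequality for complete pseudo-Einstein forms such that $Q'\ge0$, the Webster curvature is nonnegative at infinity, and $\int Q'$ is below a constant $c_1'$. In \cite{WY2} they allowed an integrable negative part and obtained the strong $A_\infty$ property and a local Sobolev--Poincar\'e inequality, with constants depending on that part. They noted that the passage to an isoperimetric inequality, as in \cite{DS}, was open. Austin \cite{Au} proved bi-Lipschitz flatness for potentials of measures with small total variation.

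We now fix notation. Let $\theta$ be the standard contact form on $\HH^n$, let $\rho(z,t)=(|z|^4+t^2)^{1/4}$ and $d(x,p)=\rho(p^{-1}x)$, and put
\[
N=2n+2,\qquad k=N-1,\qquad q=N/k .
\]
Up to dimensional factors, the volume and the area of $\hat\theta=e^{2u}\theta$ are
\[
\Vol(\Omega)=\int_\Omega e^{Nu}\,dx,\qquad \Area(\partial\Omega)=\int_{\partial\Omega}e^{ku}\,d\sigma ,
\]
where $dx$ is Lebesgue measure and $\sigma$ is the horizontal perimeter measure. Throughout, $\Omega$ is a bounded open set with smooth boundary, and the measures $\mu,\nu$ have locally bounded densities.

For $n=1$ and $u\in\PP$, let $R$ and $Q'$ be the Webster curvature and the $Q'$-curvature of $\hat\theta$, and set
\[
\mu_{Q'}=\frac1{8\pi^2}\,Q'\,\hat\theta\wedge d\hat\theta .
\]
In the normalization of \cite{CY}, the constant $c_1'$ is $8\pi^2$. A signed measure $\mu$ \emph{represents} $Q'$ if it equals $\mu_{Q'}$ modulo $\PP^\perp$ (Definition \ref{def:rep}). In particular $\mu_{Q'}$ does. Our hypothesis on the Webster curvature is
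\begin{equation}\label{R}
\int_{\HH^1}(R^-)^2\,\hat\theta\wedge d\hat\theta<\infty ,
\end{equation}
which holds if $R\ge 0$ outside a compact set.

\begin{thm}\label{main1}
Let $\hat\theta=e^{2u}\theta$ on $\HH^1$, with $u\in\PP$, satisfy \eqref{R}. Suppose that $\mu$ represents $Q'$ and that $\alpha:=\mu^+(\HH^1)<1$. Then for every $\Omega$,
\[
\Vol(\Omega)\le\frac{C}{1-\alpha}\,\Area(\partial\Omega)^{4/3},
\]
where $C$ is an absolute constant.
\end{thm}

\begin{rem}
This contains the isoperimetric theorem of \cite{WY1}. Completeness is not assumed, and nothing is assumed about $\mu^-$. The range $\alpha<1$ and the factor $(1-\alpha)^{-1}$ are both optimal, by Example \ref{ex1}.
\end{rem}

Theorem \ref{main1} follows from a result in all dimensions. We call $e^{2u}\theta$ \emph{normal with measure $\mu$} if $\int(1+\rho)^{-1}d|\mu|<\infty$ and
\begin{equation}\label{normal}
u(x)=\int_{\HH^n}\log\frac{\rho(p)}{d(x,p)}\,d\mu(p)+\text{const}.
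\end{equation}
Let $I(u)=\sup_\Omega\Vol(\Omega)/\Area(\partial\Omega)^q$. Let $K_n=I(0)$ be the flat isoperimetric constant, and let $\kappa_n$ be the value of the flat quotient on the ball $\{\rho<1\}$.

\begin{thm}\label{main2}
Let $e^{2u}\theta$ be normal on $\HH^n$ with measure $\mu$, and let $\alpha=\mu^+(\HH^n)$.
\begin{enumerate}
\item[(a)] If $\alpha<1$, then $I(u)\le C_n/(1-\alpha)$, where $C_n$ depends only on $n$.
\item[(b)] If $\mu$ is finite and $a=\mu(\HH^n)$, then $I(u)<\infty$ if and only if $a<1$. In that case $I(u)\ge\kappa_n/(1-a)$.
\item[(c)] If $\mu\ge0$ and $\alpha<1$, then $I(u)\le K_n\max\{(1-\alpha)^{-1},e^{q\alpha}\}$.
\end{enumerate}
\end{thm}

\begin{rem}
Since $-\log(1-\alpha)\ge\alpha/(1-\alpha/2)$, part (c) gives the exact analogue of \eqref{FH},
\begin{equation}\label{exact}
I(u)\le K_n/(1-\alpha),
\end{equation}
when $\mu\ge0$ and $2/N\le\alpha<1$. For smaller $\alpha$ it loses at most the factor $e^{q-1}/q$. The solution of Pansu's conjecture in the preprint \cite{CKL}, which our proofs do not use, gives $K_1=(27/(1024\pi^2))^{1/3}=0.1387\ldots$, while $\kappa_1=0.1327\ldots$. So on $\HH^1$, for every $\mu\ge0$ of mass $\alpha<1$,
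\[
0.95\,K_1\le(1-\alpha)I(u)\le1.05\,K_1 .
\]
We do not know whether \eqref{exact} holds for all $\mu$ in (a), that is, whether one can take $C_n=K_n$.
\end{rem}

For the pointwise $Q'$-curvature, the quadratic term in \eqref{law} produces a rigidity that has no counterpart on surfaces.

\begin{thm}\label{main3}
Let $\hat\theta=e^{2u}\theta$ on $\HH^1$, with $u\in\PP$, be complete and satisfy \eqref{R}. Suppose that $Q'^+$ or $Q'^-$ is integrable with respect to $\hat\theta\wedge d\hat\theta$. Then $Q'$ is integrable, its integral is zero, and the following hold.
\begin{enumerate}
\item[(a)] $I(u)<\infty$.
\item[(b)] If $\int Q'^+\hat\theta\wedge d\hat\theta=8\pi^2\alpha$ with $\alpha<2$, then $\osc u\le C\alpha/(2-\alpha)$ for an absolute constant $C$. Hence $I(u)\le K_1e^{4C\alpha/(2-\alpha)}$.
\item[(c)] If $R\ge0$ outside a compact set, or if $Q'$ does not change sign, then $u$ is constant.
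\end{enumerate}
\end{thm}

\begin{rem}
Thus a uniform inequality persists up to $2c_1'$ for the pointwise curvature. By (c), if $Q'$ is read pointwise, only flat forms satisfy the hypotheses of \cite[Theorem 1.1]{WY1}; see also Remark \ref{linear}. This is why Theorem \ref{main1} is stated for an arbitrary representative. Examples \ref{ex1} and \ref{ex2} give non-flat forms covered by our theorems.
\end{rem}

Section \ref{sect:pot} contains the estimates for potentials. Section \ref{sect:web} proves normality and quantization. The theorems are proved in Section \ref{sect:main}.

\section{Potentials of the fundamental solution of $P'$}\label{sect:pot}

On $\HH^n=\mathbb C^n\times\mathbb R$ we take $\theta=dt+i\sum(z_jd\bar z_j-\bar z_jdz_j)$ and the left invariant fields $\frac12(X_j-iY_j)=\partial_{z_j}+i\bar z_j\partial_t$ and $T=\partial_t$. We write $\nabla_b=(X_j,Y_j)_j$, $\Delta_b=\sum(X_j^2+Y_j^2)$ and $\delta_r(z,t)=(rz,r^2t)$. Balls refer to the metric $d$, and $B_r=B(0,r)$. The mean of $f$ on $B$ is $f_B=\fint_Bf$, and $z_p$ is the $z$-coordinate of $p$. In this section $c,C>0$ depend only on $n$. One has
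\begin{equation}\label{rho}
|\nabla_b\rho|=|z|/\rho\le1,\qquad \Delta_b\log\rho=2n|z|^2/\rho^4 .
\end{equation}

We use two standard facts. The first is the Poincar\'e inequality \cite{Je,HK}: for a ball $B$ of radius $r$,
\begin{equation}\label{poincare}
\fint_B|f-f_B|\le Cr\fint_{2B}|\nabla_bf| .
\end{equation}
It extends by approximation to functions of bounded variation. The second is the mean value inequality \cite[Chapter 5]{BLU}: if $\Delta_bv\ge0$, then
\begin{equation}\label{mean}
v(0)\int_{B_r}|\nabla_b\rho|^2\le\int_{B_r}v\,|\nabla_b\rho|^2 .
\end{equation}

The positive part of the curvature is handled by the $A_1$ estimate of Wang and Yang \cite{WY1}. We repeat their argument in order to record the constant.

\begin{lemma}\label{A1}
Let $g$ be the potential \eqref{normal} of a measure $\nu\ge0$ of mass $\alpha<1$. For $0<s\le N$ and every ball $B$,
\[
\fint_Be^{sg}\le\frac{C}{N-s\alpha}\inf_Be^{sg}.
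\]
In particular, $\inf_Bg\le\inf_{5B}g+C$.
\end{lemma}

\begin{proof}
We may assume $\alpha>0$. Let $B$ have radius $r$ and let $x\in B$. By Jensen's inequality,
\[
\fint_Be^{s(g(y)-g(x))}dy\le\int\fint_B\Big(\frac{d(x,p)}{d(y,p)}\Big)^{s\alpha}dy\,\frac{d\nu(p)}\alpha .
\]
If $d(x,p)\ge4r$, the quotient is at most $2$. Otherwise $B\subset B(p,6r)$, and the inner mean is at most $C/(N-s\alpha)$ by polar coordinates. The last assertion follows from the case $s=1$ on $5B$.
\end{proof}

The next lemma is the key to the negative part. It says that the potential increases near every point by a fixed fraction of its oscillation, whatever the mass.

\begin{lemma}\label{growth}
Let $v=\int\log d(\cdot,p)\,d\nu(p)$, where $\nu\ge0$ is smooth and compactly supported. For a ball $B$ of radius $s$ put $\omega(B)=s\fint_B|\nabla_bv|$. There is $C_0=C_0(n)$ such that
\[
\omega(B(y,s))\le C_0\Big(\sup_{B(x,r)}v-v(x)\Big)\qquad\text{whenever } d(x,y)+s\le201r .
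\]
\end{lemma}

\begin{proof}
After a translation and a dilation, $x=0$ and $r=1$. Let $M=\sup_{B_1}v$ and $D=M-v(0)$. Let $B^*\subset B_1$ be the ball of radius $1/8$ about a fixed point $(z_0,0)$ with $|z_0|=1/2$. Then $|\nabla_b\rho|\ge1/2$ on $B^*$. Since $\Delta_bv\ge0$ by \eqref{rho}, the inequality \eqref{mean} gives
\begin{equation}\label{g1}
\int_{B^*}|v-M|\le CD .
\end{equation}
Fix $0\le\eta\in C_c^\infty(B^*)$, $\eta\not\equiv0$. For every $p$ we have $\int\eta|z-z_p|^2\ge c$, and $d(\cdot,p)\le1+\rho(p)$ on $B^*$. So by \eqref{rho} and \eqref{g1},
\begin{equation}\label{g2}
\int\frac{d\nu(p)}{(1+\rho(p))^4}\le C\int\eta\,\Delta_bv=C\int(v-M)\Delta_b\eta\le CD .
\end{equation}

We claim that $\log d(\cdot,p)=\Pi_p+E_p$, where $\Pi_p$ is a polynomial of degree at most $3$ in the real coordinates and
\begin{equation}\label{g3}
\int_{B^*}|E_p|+s\fint_{B(y,s)}|\nabla_bE_p|\le C(1+\rho(p))^{-4}.
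\end{equation}
If $\rho(p)<1000$, take $\Pi_p=0$ and use $\fint_{B(y,s)}d(\cdot,p)^{-1}\le C/s$. If $\lambda=\rho(p)\ge1000$, write
\[
\log d(\xi,p)=\log\lambda+F(\delta_{1/\lambda}\xi),\qquad F=\log d(\cdot,\delta_{1/\lambda}p).
\]
The derivatives of $F$ on $B_{1/2}$ are bounded uniformly in $p$. Define $\Pi_p$ by replacing $F$ with its third order Taylor polynomial at $0$. For $\xi\in B_{201}$ the Euclidean norm of $\delta_{1/\lambda}\xi$ is at most $C/\lambda$. Hence $|E_p|+|\nabla_bE_p|\le C\lambda^{-4}$ on $B_{201}$, which proves the claim.

Integrating in $p$, we get $v-M=\Pi+E$ with $\deg\Pi\le3$. By \eqref{g2}, the left side of \eqref{g3} for $E$ is at most $CD$. Then \eqref{g1} gives $\int_{B^*}|\Pi|\le CD$. All norms on the polynomials of degree at most $3$ are equivalent, so $|\nabla_b\Pi|\le CD$ on $B_{201}$. Therefore $\omega(B(y,s))\le CD$.
\end{proof}

Finally we compare a potential with a cone at each scale. We write $\|\mu\|$ for the total variation of $\mu$.

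\begin{lemma}\label{cone}
Let $u$ satisfy \eqref{normal} with $\mu$ finite. Put
\[
a(r)=\mu(B_r),\qquad \varepsilon(r)=\int\min\Big\{\frac{\rho(p)}r,\frac r{\rho(p)}\Big\}\,d|\mu|(p).
\]
Then $u\circ\delta_r=c_r-a(r)\log\rho+f_r$, where $c_r$ is a constant and, for each compact $A\subset\HH^n\setminus\{0\}$,
\[
\|f_r\|_{L^2(A)}\le C_A\,\varepsilon(r),\qquad \limsup_{r\to\infty}\int_Ae^{N|f_r|}<\infty .
\]
Moreover $\varepsilon(r)\to0$ as $r\to\infty$, and $\int_0^\infty\varepsilon(r)\,dr/r=2\|\mu\|$.
\end{lemma}

\begin{proof}
Let $\Lambda(y,p)=\log(\rho(y)/d(y,p))$ if $\rho(p)<1$, and $\Lambda(y,p)=\log(\rho(p)/d(y,p))$ otherwise. The decomposition holds with
\[
c_r=u(0)+\int_{B_r}\log\frac{\rho(p)}r\,d\mu(p),\qquad f_r(y)=\int\Lambda(y,\delta_{1/r}p)\,d\mu(p).
\]
By the triangle inequality there is a compact $A'\subset\HH^n\setminus\{0\}$ such that, for $y\in A$,
\[
|\Lambda(y,p)|\le C_A\min\{\rho(p),\rho(p)^{-1}\}+\mathbf 1_{A'}(p)\,|\log d(y,p)| .
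\]
Minkowski's inequality gives the first estimate. Jensen's inequality gives the second, because $|\mu|(\delta_rA')\le1/2$ for large $r$. The assertions about $\varepsilon$ follow from dominated convergence and Fubini's theorem.
\end{proof}

\section{Webster scalar curvature at $\infty$}\label{sect:web}

In this section $n=1$, and $u\in\PP$ is smooth. We have $\theta\wedge d\theta=4\,dx$. In our notation the formulas of \cite{CY} read $P_4=\frac1{16}\Delta_b^2+T^2$ and $P'u=-4T^2u$, and
\begin{equation}\label{curv}
Re^{2u}=-\Delta_bu-|\nabla_bu|^2,\qquad Q'e^{4u}=-8T^2u+2P_4(u^2).
\end{equation}
The operator $P_4$ is formally self-adjoint and annihilates $\PP$. For $\phi\in C_c^\infty$ we therefore have
\begin{equation}\label{weak}
2\pi^2\int\phi\,d\mu_{Q'}=\mathcal Q(u,\phi):=\int\big(-8u\,T^2\phi+2u^2P_4\phi\big)\,dx ,
\end{equation}
and $\mathcal Q(u,\phi)$ is unchanged when a constant is added to $u$.

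Write $w=t+is$ with $s=|z|^2$; this is a CR function. On functions of $w$ one has $\Delta_b=4(s\Delta+\partial_s)$ with $\Delta=\partial_t^2+\partial_s^2$, and hence $P_4=\Delta s^2\Delta$. So if $u=\re f(w)$ with $f$ holomorphic, then
\begin{equation}\label{radial}
Q'e^{4u}=-8\re f''+4\Delta\big(s^2|f'|^2\big).
\end{equation}

Let $\PP_0$ be the space of those $\phi\in\PP$ whose horizontal derivatives of order $j$ are $O(\rho^{-2-j})$ at infinity, for $0\le j\le4$. Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and let $\chi_r=\chi\circ\delta_{1/r}$.

\begin{defin}\label{def:rep}
A signed measure $\mu$ \emph{represents} $Q'$ if
\[
\lim_{r\to\infty}\int\chi_r\phi\,d(\mu-\mu_{Q'})=0\qquad\text{for all }\phi\in\PP_0 .
\]
\end{defin}

Normality under a sign condition on the scalar curvature was proved in \cite{CQY} on $\mathbb R^4$ and in \cite{WY1} on $\HH^1$. We need the following stronger form.

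\begin{prop}\label{prop:normal}
Assume \eqref{R}. Suppose that $\mu$ represents $Q'$ and that $\mu^+$ or $\mu^-$ is finite. Then $\mu$ is finite, and $\hat\theta$ is normal with measure $\mu$.
\end{prop}

\begin{proof}
Constants in this proof may depend on $u$.

\emph{Step 1: $u$ has bounded mean oscillation.} By \eqref{R} and \eqref{curv}, $\Delta_bu+|\nabla_bu|^2\le F$ with $F=R^-e^{2u}\in L^2(dx)$. Let $B$ have radius $r$, and let $\eta$ be a standard cutoff between $B$ and $2B$. Then
\[
\int\eta^2|\nabla_bu|^2\le2\int\eta|\nabla_b\eta||\nabla_bu|+\int F\eta^2\le\frac12\int\eta^2|\nabla_bu|^2+Cr^2 .
\]
By \eqref{poincare}, $u\in\mathrm{BMO}$. The John--Nirenberg inequality gives $\fint_{B_r}|u|^5=O(\log^5r)$, so
\begin{equation}\label{L5}
\int|u|^5(1+\rho)^{-5}dx<\infty .
\end{equation}
Insert $\chi_r\phi$, with $\phi\in\PP_0$, into \eqref{weak}. The terms in which a derivative falls on $\chi_r$ are bounded by $Cr^{-6}\int_{B_{2r}}(|u|+u^2)$, which tends to $0$. Since $P_4\phi=0$, we obtain
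\begin{equation}\label{test}
\lim_{r\to\infty}\int\chi_r\phi\,d\mu=-\frac4{\pi^2}\int u\,T^2\phi\,dx,\qquad\phi\in\PP_0 .
\end{equation}

\emph{Step 2: circular means.} As $\HH^1$ is simply connected, $u$ is the real part of a CR function. The average of this CR function under $z\mapsto e^{i\vartheta}z$ is a CR function of $(t,s)$, that is, a holomorphic function of $w$. Hence the average of $u$ equals $H(w)$, where $H$ is harmonic on $\{s>0\}$, continuous on $\{s\ge0\}$, and $H(0)=u(0)$.

The map $w$ sends $dx$ to $\pi\,dt\,ds$. By \eqref{L5} and the mean value property, $|H|\le C(1+|w|)^{1/2}$ on each half-plane $\{s\ge s_0\}$ with $s_0>0$. So $H$ is a Poisson integral on these half-planes, and $h(s)=H(is)$ satisfies $h'(s)\to0$ as $s\to\infty$. For $s,c>0$ the Poisson formula reads
\[
\int_{\mathbb R}H(t+is)\,\partial_s\log|w+ic|\,dt=\pi h(2s+c).
\]
For $0<b<c$ let $\phi_{b,c}=\log|w+ic|-\log|w+ib|\in\PP_0$. Differentiating the Poisson formula in $c$ and using $T^2\phi_{b,c}=-\partial_s^2\phi_{b,c}$, we find
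\[
\int u\,T^2\phi_{b,c}\,dx=\pi^2\int_0^\infty\big(h'(2s+b)-h'(2s+c)\big)ds=\frac{\pi^2}2\big(h(c)-h(b)\big).
\]
By \eqref{test},
\begin{equation}\label{rep}
\lim_{r\to\infty}\int\chi_r\phi_{b,c}\,d\mu=2\big(h(b)-h(c)\big).
\end{equation}

\emph{Step 3: $\mu$ is finite.} Let $\psi$ be a smooth function of $|w-i|$, supported in $\{|w-i|<1/2\}$, with $\int\psi\,dx=1$. Put $\psi_c=c^{-2}\psi\circ\delta_{1/\sqrt c}$. The mean value property gives $h(c)=\int u\psi_c\,dx$. Since $u\in\mathrm{BMO}$, the difference $h(b)-h(2b)$ is bounded in $b$. Also $0<\phi_{b,2b}\le\log2$, and $\phi_{b,2b}\to\log2$ pointwise as $b\to\infty$. Apply Fatou's lemma to \eqref{rep} with $c=2b$, first as $r\to\infty$ and then as $b\to\infty$. It shows that if one of $\mu^\pm$ is finite, so is the other.

\emph{Step 4: normality.} The cutoff in \eqref{test} can now be dropped, and the resulting identity is invariant under left translations. Let $H_x,h_x$ be the functions of Step 2 for $y\mapsto u(xy)$. Letting $b\to0$ in \eqref{rep}, we get
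\[
u(x)-h_x(c)=\frac12\int\log\frac{|w(x^{-1}p)+ic|}{d(x,p)^2}\,d\mu(p).
\]
Subtract the same identity at the origin. Then
\begin{multline*}
u(x)-u(0)-\int\log\frac{\rho(p)}{d(x,p)}\,d\mu(p)\\
=h_x(c)-h_0(c)+\frac12\int\log\frac{|w(x^{-1}p)+ic|}{|w(p)+ic|}\,d\mu(p).
\end{multline*}
Let $c\to\infty$. The last integral tends to $0$ by dominated convergence, since $|w+ic|$ is comparable to $\rho^2+c$. With $B=B_{4\sqrt c}$ we have, for large $c$,
\[
h_x(c)-h_0(c)=\int_B(u(y)-u_B)\big(\psi_c(x^{-1}y)-\psi_c(y)\big)\,dy .
\]
The second factor is $o(c^{-2})$ uniformly in $y$, and $u\in\mathrm{BMO}$. So this term also tends to $0$.
\end{proof}

The pointwise curvature of a cone does not vanish away from the vertex. (For the cylinder, compare the observation on $S^1\times S^2$ in \cite{CHY}.) This leads to the following quantization.

\begin{prop}\label{quant}
Suppose that $\mu=\mu_{Q'}$ is finite and that $\hat\theta$ is normal with measure $\mu$. Put $a_x(r)=\mu(B(x,r))$. There is an absolute constant $C$ such that, for all $x$,
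\begin{equation}\label{dini}
\int_0^\infty\big|a_x(r)\,(2-a_x(r))\big|\,\frac{dr}r\le C\|\mu\|(1+\|\mu\|).
\end{equation}
Hence $\int Q'\hat\theta\wedge d\hat\theta$ is $0$ or $16\pi^2$. It is $0$ if $\hat\theta$ is complete.
\end{prop}

\begin{proof}
We may take $x=0$. Fix $\phi\in C_c^\infty(\HH^1\setminus\{0\})$ with $\int\phi\re(w^{-2})\,dx=1$. For $f=-\frac a2\log w$ the right side of \eqref{radial} is $-2a(2-a)\re(w^{-2})$. Thus
\[
\mathcal Q(-a\log\rho,\phi)=-2a(2-a).
\]
With the notation of Lemma \ref{cone}, scaling in \eqref{weak} gives
\[
\big|\mathcal Q(-a(r)\log\rho+f_r,\phi)\big|=2\pi^2\Big|\int\phi\circ\delta_{1/r}\,d\mu\Big|\le C\varepsilon(r).
\]
Both $|a(r)|$ and $\varepsilon(r)$ are at most $\|\mu\|$. By the $L^2$ bound for $f_r$, removing $f_r$ changes $\mathcal Q$ by at most $C(1+\|\mu\|)\varepsilon(r)$. Hence
\[
|a(r)(2-a(r))|\le C(1+\|\mu\|)\,\varepsilon(r).
\]
Integration gives \eqref{dini}, and letting $r\to\infty$ gives $\mu(\HH^1)\in\{0,2\}$.

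Suppose $\mu(\HH^1)=2$. Choose $r_0\ge1$ with $|\mu|(\HH^1\setminus B_{r_0})\le1/4$. We estimate $u$ on the horizontal ray $\gamma(\tau)=(\tau,0)$ for large $\tau$. The part of $\mu$ in $B_{r_0}$ contributes at most $-\frac74\log\tau+C$ to \eqref{normal}. The negative part outside $B_{r_0}$ contributes at most $\frac14\log(1+\tau)$. Let $g$ be the contribution of the positive part outside $B_{r_0}$. Since
\[
\frac{\rho(p)}{d(\gamma(\tau),p)}\le1+\frac{\tau}{|\tau-\re z_p|},
\]
Jensen's inequality gives $\int_r^{2r}e^{g\circ\gamma}d\tau\le Cr$. Therefore $\int_r^{2r}e^{u\circ\gamma}d\tau\le Cr^{-1/2}$. The ray has finite length, so $\hat\theta$ is incomplete.
\end{proof}

\begin{rem}\label{linear}
The proofs in \cite{WY1} use \eqref{law} without the term $P_4(u^2)$. Under \eqref{R}, the measure defined in this way also represents $Q'$, by the computation leading to \eqref{test}. Proposition \ref{quant} holds for it with $2a_x$ in place of $a_x(2-a_x)$, by the same proof. So Theorems \ref{main1} and \ref{main3} hold in that convention too.
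\end{rem}

\section{Proofs of the main results}\label{sect:main}

For parts (a) and (c) of Theorem \ref{main2}, fix $\Omega$. Truncating and mollifying $\mu^+$ and $\mu^-$ does not increase $\alpha$, and the potentials converge uniformly on $\overline\Omega$. So we may assume that both measures are smooth and compactly supported. Then $u=g+v$, where $g$ is as in Lemma \ref{A1} with $\nu=\mu^+$, and $v$ is as in Lemma \ref{growth} with $\nu=\mu^-$.

We begin with a local estimate. Let $L\ge1$ be a constant, to be chosen below in terms of $n$ alone. Constants written $c,C$ depend only on $n$, and those written $C_L$ depend also on $L$. Call a ball $B$ \emph{tame} if $\omega(40B)\le L$. If $B$ has radius $r$, define its \emph{size} by
\[
S(B)=r\exp\Big(\sup_Bv+\inf_Bg\Big).
\]

\begin{lemma}\label{local}
Let $B$ be tame. Then
\begin{equation}\label{vol}
\Vol(10B)\le\frac{C_L}{1-\alpha}\,S(B)^N .
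\end{equation}
If moreover $|B\cap\Omega|$ and $|B\setminus\Omega|$ are both at least $12^{-N}|B|$, then
\begin{equation}\label{area}
S(B)^k\le C_L\Area(\partial\Omega\cap2B).
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\sup_Bv$. By \eqref{poincare}, $\fint_{20B}|v-v_{20B}|\le CL$. By \eqref{mean}, applied at the points of $10B$, we get $\sup_{10B}v\le v_{20B}+CL$. Also $M\ge v_B\ge v_{20B}-CL$. Hence
\[
\sup_{10B}v\le M+CL,\qquad\fint_{B}|v-M|+r\fint_{2B}|\nabla_bv|\le CL .
\]
The first inequality and Lemma \ref{A1} with $s=N$ give \eqref{vol}.

For $J>0$ let $\psi=(1-|v-M|/J)^+$. Then
\[
\fint_B(1-\psi)+r\fint_{2B}|\nabla_b\psi|\le CL/J .
\]
For every constant $\lambda$ we have $\fint_B|\mathbf 1_\Omega-\lambda|\ge12^{-N}$. So \eqref{poincare}, applied to $\psi\mathbf 1_\Omega$, gives
\[
12^{-N}\le Cr^{-k}\int_{\partial\Omega\cap2B}\psi\,d\sigma+CL/J .
\]
Taking $J$ to be a large multiple of $L$, we obtain
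\[
\sigma\big(\partial\Omega\cap2B\cap\{v>M-J\}\big)\ge cr^k .
\]
By Lemma \ref{A1}, $g\ge\inf_Bg-C$ on $2B$. This proves \eqref{area}.
\end{proof}

If all balls were tame, the covering argument of \cite{WY1} would now apply. When $\mu^-$ is large, a tame ball deep inside $\Omega$ need not be close to the boundary. We connect it to the boundary by a chain of tame balls whose sizes grow geometrically. The radius function used for this is in the spirit of the critical radius of Shen \cite{Sh}.

\begin{proof}[Proof of Theorem \ref{main2}(a)]
\emph{Step 1: a covering.} Define
\[
\ell(x)=\sup\big\{l>0:\ \omega(B(y,s))\le L\text{ whenever }d(x,y)+s\le200\,l\big\}.
\]
It is positive because $v$ is smooth. If it is infinite at some point, then all balls are tame, and we go directly to Step 4 with $\Omega'=\Omega$. Otherwise the supremum is attained, by continuity of $\omega$, and $\ell$ is $\frac1{200}$-Lipschitz, by the triangle inequality. For each $x$ there is a ball $B(y,s)$ with $d(x,y)+s\le201\ell(x)$ and $\omega(B(y,s))>L$. Lemma \ref{growth} therefore gives
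\begin{equation}\label{climb}
\sup_{B(x,\ell(x))}v\ge v(x)+L/C_0\qquad\text{for all }x .
\end{equation}

Choose a maximal family of points $x_i$ such that the balls $B(x_i,\ell_i/3)$ are disjoint, where $\ell_i=\ell(x_i)$. Put $B^i=B(x_i,\ell_i)$ and $S_i=S(B^i)$. By the Lipschitz property, the $B^i$ form a locally finite cover of $\HH^n$, and the overlap of the balls $10B^i$ is bounded in terms of $n$. The balls $B^i$ and $5B^i$ are tame.

\emph{Step 2: successors.} Apply \eqref{climb} at a maximum point of $v$ on $\overline{B^i}$. We obtain a point $y$ with $d(x_i,y)\le2.01\ell_i$ and $v(y)\ge\sup_{B^i}v+L/C_0$. Choose an index $i'$ with $y\in B^{i'}$. The Lipschitz property gives
\[
d(x_i,x_{i'})\le3.1\,\ell_i,\qquad|\ell_{i'}-\ell_i|\le0.02\,\ell_i,\qquad B^{i'}\subset5B^i .
\]
By disjointness and a volume count, the map $i\mapsto i'$ is at most $D$-to-one for some $D=D(n)$. By Lemma \ref{A1}, $\inf_{B^{i'}}g\ge\inf_{B^i}g-C$. Thus $S_{i'}\ge c\,e^{L/C_0}S_i$. None of $c,C_0,D$ depends on $L$, so we can fix $L=L(n)$ such that
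\begin{equation}\label{gain}
S_{i'}^k\ge2D\,S_i^k\qquad\text{for all }i .
\end{equation}

\emph{Step 3: balls lying mostly in $\Omega$.} Let $\mathcal F$ be the finite set of indices $i$ with $|B^i\cap\Omega|>\frac12|B^i|$, and let $\mathcal E=\{i\in\mathcal F:i'\notin\mathcal F\}$. By \eqref{gain},
\[
\sum_{i\in\mathcal F\setminus\mathcal E}S_i^k\le\frac1{2D}\sum_{i\in\mathcal F\setminus\mathcal E}S_{i'}^k\le\frac12\sum_{j\in\mathcal F}S_j^k .
\]
If $i\in\mathcal E$, then $5B^i$ contains both $B^i$ and $B^{i'}$, so \eqref{area} applies to it. Also $S_i\le CS(5B^i)$ by Lemma \ref{A1}. Hence
\[
\sum_{i\in\mathcal F}S_i^k\le2\sum_{i\in\mathcal E}S_i^k\le C\sum_{i\in\mathcal E}\Area(\partial\Omega\cap10B^i)\le C\Area(\partial\Omega).
\]
By \eqref{vol} and the inequality $\sum S_i^N\le(\sum S_i^k)^q$,
\[
\Vol\Big(\bigcup_{i\in\mathcal F}B^i\Big)\le\frac C{1-\alpha}\Area(\partial\Omega)^q .
\]

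\emph{Step 4: the rest of $\Omega$.} Let $\Omega'=\Omega\setminus\bigcup_{i\in\mathcal F}B^i$. Each $x\in\Omega'$ is the center of a tame ball $B$ with $|B\setminus\Omega|=2^{-N-1}|B|$. If all balls are tame, this follows by continuity in the radius. Otherwise $x\in B^i$ for some $i\notin\mathcal F$. The complement of $\Omega$ has density $0$ in small balls about $x$, and density at least $2^{-N-1}$ in $B(x,2\ell_i)$. So a suitable radius $r\le2\ell_i$ exists, and $B(x,r)$ is tame because $d(x_i,x)+40r\le200\ell_i$.

These radii are bounded, since $\Omega$ is. The Vitali covering lemma gives a countable family $\mathcal G$ of such balls with the $2B$ disjoint and the $10B$ covering $\Omega'$. By Lemma \ref{local},
\[
\Vol(\Omega')\le\frac C{1-\alpha}\Big(\sum_{B\in\mathcal G}S(B)^k\Big)^q\le\frac C{1-\alpha}\Area(\partial\Omega)^q .\qedhere
\]
\end{proof}

\begin{rem}
The proof applies to $\mathbb R^m$, $m\ge3$, with $N=m$, the ordinary mean value inequality, and $\Delta\log|x|=(m-2)|x|^{-2}$ in place of \eqref{rho}. So the constant in \cite{W2} can also be taken to be $C_m/(1-\alpha)$, independently of $Q^-$.
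\end{rem}

\begin{proof}[Proof of Theorem \ref{main2}(b)]
Let $a<1$. Choose $r_0$ with
\[
\max\{\mu(B_{r_0}),0\}+|\mu|(\HH^n\setminus B_{r_0})<1 .
\]
Replace $\mu$ on $B_{r_0}$ by the constant density with the same integral, and let $\tilde u$ be the new potential. By (a), $I(\tilde u)<\infty$. The function $u-\tilde u$ is the potential of a bounded, compactly supported density of integral zero, so it is bounded. Thus $I(u)\le e^{N\osc(u-\tilde u)}I(\tilde u)<\infty$.

For the lower bound we test large balls, as in \cite{CQY}. Let $a$ be arbitrary and put $U_r=u\circ\delta_r-c_r$, so that $I(U_r)=I(u)$. By Lemma \ref{cone}, along a sequence $r\to\infty$ we have $U_r\to-a\log\rho$ almost everywhere, and $e^{kU_r}$ is bounded in $L^q(B_2\setminus B_1)$. Hence $e^{kU_r}\to\rho^{-ka}$ in $L^1(B_2\setminus B_1)$. By the coarea formula there are a subsequence and some $s\in(1,2)$ such that
\[
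\int_{\partial B_s}e^{kU_r}d\sigma\to s^{k(1-a)}\sigma(\partial B_1).
\]
Fatou's lemma now gives
\[
I(u)\ge s^{-N(1-a)}\sigma(\partial B_1)^{-q}\int_{B_s}\rho^{-Na}\,dx .
\]
The right side equals $\kappa_n/(1-a)$ if $a<1$, and is infinite if $a\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(c)]
We may assume that $\mu$ is smooth and compactly supported and that $\alpha>0$. Off the $t$-axis, $\Delta_b\rho=k|\nabla_b\rho|^2/\rho$ and $\nabla_b\rho\cdot\nabla_b|\nabla_b\rho|=0$. So the unit field $\nabla_b\rho/|\nabla_b\rho|$ has divergence $k|\nabla_b\log\rho|$. This holds on $\HH^n$ in the sense of distributions, since the field is bounded and the axis has codimension at least two. Hence $k\int_G|\nabla_b\log\rho|\le\sigma(\partial G)$ for bounded sets $G$ of finite perimeter. This is the $L^1$ form of the Hardy inequality of \cite{GL}. Translating and integrating against $\mu$, we get
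\begin{equation}\label{hardy}
k\int_G|\nabla_bu|\le\alpha\,\sigma(\partial G).
\end{equation}

For $\tau\in\mathbb R$ let $\Omega_\tau=\Omega\cap\{u>\tau\}$ and
\[
m=\Big(\frac{|\Omega_\tau|}{K_n}\Big)^{1/q},\qquad h=\frac k\alpha\int_{\Omega_\tau}|\nabla_bu|,\qquad b=\sigma(\partial\Omega\cap\{u>\tau\}).
\]
By \eqref{rho}, $\Delta_bu<0$ everywhere, so the critical set of $u$ is null. Hence $m$ and $h$ are nonincreasing and absolutely continuous. By the coarea formula, for almost every $\tau$ the perimeter of $\Omega_\tau$ is $P:=b-\frac\alpha kh'$. The flat isoperimetric inequality and \eqref{hardy} give
\begin{equation}\label{two}
m\le P,\qquad h\le P .
\end{equation}

Define
\[
\Phi(m,h)=\begin{cases}m\,e^{-\alpha(1-h/m)},&h\le m,\\ (1-\alpha)m+\alpha h,&h\ge m.\end{cases}
\]
This function is Lipschitz, and it is $C^1$ for $m>0$. With $\xi=\min\{h/m,1\}$ and $E=e^{-\alpha(1-\xi)}\le1$, we have
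\[
\Phi_m=(1-\alpha\xi)E,\qquad\Phi_h=\alpha E,\qquad Em\le\Phi\le EP ,
\]
where the last inequality uses \eqref{two}. Set
\[
Y(\tau)=e^{k\tau}\Phi(m(\tau),h(\tau))+\int_\tau^\infty ke^{ks}b(s)\,ds .
\]
Then $Y(-\infty)=\Area(\partial\Omega)$, and $Y=0$ for $\tau\ge\max_{\overline\Omega}u$. For almost every smaller $\tau$, substituting $h'=\frac k\alpha(b-P)$ gives
\[
Y'=e^{k\tau}\Phi_mm'+ke^{k\tau}\big(\Phi-EP-(1-E)b\big)\le e^{k\tau}(1-\alpha\xi)E\,m' .
\]
Since $Y\ge e^{k\tau}Em$, it follows that
\[
-(Y^q)'\ge(1-\alpha\xi)\,e^{-q\alpha(1-\xi)}\,e^{N\tau}\,(-m^q)' .
\]
The function $(1-\alpha\xi)e^{-q\alpha(1-\xi)}$ is log-concave on $[0,1]$, so its minimum is at an endpoint. Also $\int e^{N\tau}(-m^q)'\,d\tau=\Vol(\Omega)/K_n$. Integrating, we obtain
\[
\Area(\partial\Omega)^q\ge\min\{e^{-q\alpha},1-\alpha\}\,\Vol(\Omega)/K_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
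By Proposition \ref{prop:normal}, $\hat\theta$ is normal with measure $\mu$. Apply Theorem \ref{main2}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\mu=\mu_{Q'}$. By Propositions \ref{prop:normal} and \ref{quant}, $\mu$ is finite, $\hat\theta$ is normal with measure $\mu$, and $\mu(\HH^1)=0$. Part (a) follows from Theorem \ref{main2}(b).

In (b) we have $\|\mu\|=2\alpha<4$ and $2-a_x(r)\ge2-\alpha$. So \eqref{dini} gives $\int_0^\infty|a_x(r)|\,dr/r\le C\alpha/(2-\alpha)$ for all $x$. By \eqref{normal} and Fubini's theorem,
\[
u(x)-u(y)=\int\log\frac{d(y,p)}{d(x,p)}\,d\mu(p)=\int_0^\infty\big(a_x(r)-a_y(r)\big)\frac{dr}r .
\]
This bounds $\osc u$, and $I(u)\le K_1e^{4\osc u}$.

In (c), if $Q'$ does not change sign, then $\mu=0$ and $u$ is constant. Suppose instead that $R\ge0$ outside $B_{r_0}$. By \eqref{rho},
\[
-\Delta_bu(x)=2\int\frac{|z_x-z_p|^2}{d(x,p)^4}\,d\mu(p)\qquad\text{for almost every }x .
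\]
The kernel has integral $\pi$ over each vertical line that misses $p$. Hence, for almost every $z$,
\[
\int_{\mathbb R}\Delta_bu(z,t)\,dt=-2\pi\mu(\HH^1)=0 .
\]
For $|z|>r_0$ we have $-\Delta_bu\ge|\nabla_bu|^2$ on the whole line. So $\nabla_bu=0$ on the connected set $\{|z|>r_0\}$, and $u$ equals a constant $\lambda$ there. For any $x$, the harmonic function $H_x$ from the proof of Proposition \ref{prop:normal} then equals $\lambda$ where $s$ is large. Therefore $H_x\equiv\lambda$, and $u(x)=H_x(0)=\lambda$.
\end{proof}

We end with two families of examples on $\HH^1$.

\begin{exa}\label{ex1}
Let $u_a=-\frac a2\log|w+i|$ with $0<a\le2$. By \eqref{curv},
\[
Re^{2u_a}=a\,\frac{2+(2-a)|z|^2}{|w+i|^2}>0 .
\]
The form $e^{2u_a}\theta$ is complete for $a\le1$. For $a=2$ it is the standard sphere, with $Q'=16$, and its measure $\mu_{Q'}=:\mu_S$ has mass $2$. The right side of \eqref{test} is linear in $u$. So the positive measure $\frac a2\mu_S$, of mass $a$, represents the $Q'$-curvature of $e^{2u_a}\theta$. Proposition \ref{prop:normal} and Theorem \ref{main2}(b) give $I(u_a)\ge\kappa_1/(1-a)$ for $a<1$, and $I(u_1)=\infty$. Thus Theorem \ref{main1} is optimal up to the value of $C$.
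\end{exa}

\begin{exa}\label{ex2}
Let $u=\log|w+ic|-\log|w+i|$ with $c>1$. This function is bounded, so $\hat\theta$ is complete. Also $Re^{2u}=O(\rho^{-4})$, so \eqref{R} holds. By \eqref{radial}, with constants independent of $c$,
\[
Q'e^{4u}=\begin{cases}16|w+i|^{-4}+O(c^{-1}|w+i|^{-1}),&|w|\le c,\\ O(c|w|^{-3}),&|w|\ge c.\end{cases}
\]
Hence Theorem \ref{main3} applies, and $\int|Q'|\,\hat\theta\wedge d\hat\theta$ stays bounded as $c\to\infty$. The domain $\{|w|<c\}$ has volume at least $c^4/C$ and area at most $Cc^{3/2}$, so $I(u)\to\infty$. Some restriction on $\alpha$ is therefore needed in Theorem \ref{main3}(b). We do not claim that $\alpha<2$ is the weakest possible one.
\end{exa}

\end{document}
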